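\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofc}{\noindent{\sc Proof} }
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\tm}{T_{max}}
\newcommand{\Chi}{\chi_{\{u>0\}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{A fourth-order model of Bose-Einstein condensation:\\
Critical blow-up criteria and the onset of the condensate}
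\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The equation $x^\beta u_t=(x^\alpha u^{n+2}(u^{-1})_{xx})_{xx}$, a local approximation of the
Boltzmann-Nordheim equation, is studied on a bounded interval. J\"ungel and Winkler proved
finite-time blow-up of entropy solutions for $1.5361\ldots<n<3$, $\alpha>n+4$, and
$\frac{\alpha-n-4}{n+1}<\beta\le\frac{\alpha-n-3}{n}$. Here, concentrated data are shown to admit no
global continuous weak solution whenever $n>0$ and $\beta>\max\{0,\frac{\alpha-n-4}{n+1}\}$, without
any assumption on the entropy. For $\alpha\ge n+4$, this range is optimal. For $-1<\beta<\alpha-4$ and
positive data, solutions are constructed which can blow up only at zero energy and which continue
globally as measures. In a range containing the physical parameters, it is proved that they carry a
Dirac mass at every time after blow-up. The proofs rest on a monotonicity formula and on
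scale-invariant local gradient estimates.
\end{abstract}

\section{Introduction}
This paper is concerned with singularity formation in the problem
\begin{equation}\label{0}
\left\{\begin{array}{rl}
x^\beta u_t=J_{xx},\quad J=x^\alpha u^{n+2}(u^{-1})_{xx}, &\qquad x\in\Omega,\ t>0,\\[1mm]
J=J_x=0, &\qquad x=0,\ t>0,\\[1mm]
u_x=J_x=0, &\qquad x=L,\ t>0,\\[1mm]
u(x,0)=u_0(x), &\qquad x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega=(0,L)$, $n>0$, and $\alpha,\beta\in\R$. The boundary conditions are written in the form
encoded in the weak formulation of \cite{JW1,JW2}, which we use unchanged. For $n=2$,
$\alpha=\frac{13}2$, and $\beta=\frac12$, the equation is the leading part of a local approximation of
the Boltzmann-Nordheim equation \cite{JPR}, and $u$ is the distribution of bosons over the energy $x$.

For the Boltzmann-Nordheim equation itself, Escobedo and Vel\'azquez \cite{EV} established both
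blow-up and the formation of a Dirac mass at $x=0$; they point out that their proof does not show the
two events to be simultaneous. Condensation in four-wave kinetic equations is treated in \cite{LL,ST},
and self-similar blow-up in fourth-order local models is examined formally and numerically in
\cite{JPR,TMGN}.

The closest earlier work, and the only rigorous analysis of (\ref{0}) known to us, is due to J\"ungel
and Winkler \cite{JW1,JW2}. To describe it, we set
\[
\kappa_1:=\alpha-n-4,\qquad \kappa_2:=\frac{(n+1)\beta-\kappa_1}{n},\qquad
\theta:=\frac{\alpha-\beta-4}{n}=\beta+1-\kappa_2,
\]
and note that $\kappa_1-\kappa_2=\frac{n+1}{n}(\kappa_1-\beta)$. In the physical case,
$\kappa_1=\kappa_2=\beta=\frac12$ and $\theta=1$. Suppose that
\begin{equation}\label{JWrange}
1.5361\ldots<n<3,\qquad \alpha>n+4,\qquad \frac{\alpha-n-4}{n+1}<\beta\le\frac{\alpha-n-3}{n},
\end{equation}
and $0<\kappa<\min\{\kappa_1,\kappa_2,\beta+1,\frac{\alpha-3}2\}$. Then by \cite[Theorem 1.2]{JW2},
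there is no entropy solution on $(0,T)$ if $\io x^{\beta-\kappa}u_0$ exceeds a number depending on $T$
and on bounds for $\io x^\beta u_0$ and $\io x^\beta\ln_+\frac1{u_0}$. The optimality of
(\ref{JWrange}) is left open there, and it is conjectured that blow-up takes place only at $x=0$.

We strengthen this theorem, address both questions, and follow the solution past its singularity.
We write
\[
B:=\io x^\beta u_0\,dx,\qquad [v]:=\sup_{0<r\le L}r^{-\kappa_2}\int_0^r x^\beta v\,dx .
\]
The solution concepts are given in Section \ref{sec.concepts}. Roughly speaking, a measure solution
$(u,m_0)$ represents the measure $m_0(t)\delta_0+x^\beta u(x,t)dx$, and no mass or energy is created or
lost at $x=0$. We begin with an existence result which is valid for every $n>0$.

\begin{theo}[Existence, localization, and life span]\label{T1}
Let $n>0$ and $-1<\beta<\alpha-4$, and let $u_0\in C^0(\bar\Omega)\cap W^{1,2}_{loc}(\Omega)$ be
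positive in $\bar\Omega$ with $\io xu_{0x}^2<\infty$. Then there exist $\tm\in(0,\infty]$ and a positive
function $u\in C^0((0,L]\times[0,\infty))\cap C^\infty((0,L]\times(0,\infty))$, satisfying the PDE, the
conditions at $x=L$, and the initial condition in (\ref{0}), with the following properties.

(i) With $m_0(t):=B-\io x^\beta u(x,t)dx$, the pair $(u,m_0)$ is a measure solution in
$\Omega\times(0,\infty)$. For $t<\tm$, we have $m_0(t)=0$, and $u$ extends to $x=0$ as an entropy
solution in $\Omega\times(0,\tm)$.

(ii) We have $u(x,t)\le C(u_0)x^{-\beta-1}$ for all $x\in(0,L]$ and $t\ge0$.

(iii) There is $c=c(n,\alpha,\beta)>0$ such that
\begin{equation}\label{life}
\tm-t\ge c\,[u(\cdot,t)]^{-n}\qquad\mbox{for all }t\in[0,\tm).
\end{equation}
In particular, $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow\tm$ if $\tm<\infty$, and
$\tm=\infty$ if $\beta\le\frac{\alpha-n-4}{n+1}$.
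\end{theo}

By (ii), these solutions obey the conjecture from \cite{JW2}. The restriction on $n$ in \cite{JW1}
comes from an estimate for $u_x$. We remove it by estimating $(u^\mu)_x$ with $\mu=\frac{2n+1}6$
instead. We do so on each interval $(\frac r2,2r)$ separately, using only the mass nearby.

Our main result is the following criterion.

\begin{theo}[Finite-time blow-up]\label{T2}
Let $n>0$, $\alpha\in\R$, and
\begin{equation}\label{range}
\beta>\max\Big\{0,\frac{\alpha-n-4}{n+1}\Big\}.
\end{equation}
Then there are $C>0$ and $\kappa_0>0$, depending only on $n$, $\alpha$, and $\beta$, such that with
\[
\omega(r):=\left\{\begin{array}{ll}
r^{\kappa_2} & \mbox{if }\kappa_1>\beta,\\
r^{\beta}\big(\ln\frac er\big)^{1+\frac1n}\quad & \mbox{if }\kappa_1=\beta,\\
r^{\kappa_1} & \mbox{if }0<\kappa_1<\beta,\\
r^{\kappa_0} & \mbox{if }\kappa_1\le0,
\end{array}\right.
\]
the following holds. If $T>0$ and a nonnegative $u_0\in C^0(\bar\Omega)$ satisfies
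\begin{equation}\label{crit}
\int_0^r x^\beta u_0\,dx>C\big(B+L^{\kappa_2}T^{-\frac1n}\big)\,\omega\Big(\frac rL\Big)
\qquad\mbox{for some }r\in(0,L],
\end{equation}
then (\ref{0}) has no continuous weak solution in $\Omega\times(0,T)$. If also the hypotheses of
Theorem \ref{T1} hold, then $\tm<T$, and $m_0>0$ on a subset of $(0,T)$ of positive measure.
\end{theo}

Let $0<\kappa<\min\{\kappa_1,\kappa_2\}$, or $0<\kappa<\kappa_0$ if $\kappa_1\le0$. Summing over dyadic
intervals, we see that (\ref{crit}) holds as soon as
\begin{equation}\label{moment}
\io x^{\beta-\kappa}u_0\,dx\ge C(n,\alpha,\beta,\kappa,L)\big(B+T^{-\frac1n}\big).
\end{equation}
Thus Theorem \ref{T2} contains \cite[Theorem 1.2]{JW2}; the solutions of \cite{JW1,JW2} blow up under
(\ref{crit}) by their extensibility criterion. We need neither the entropy inequality nor a finite
initial entropy, and of (\ref{JWrange}) only a lower bound for $\beta$ remains. In particular, the
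condition $\alpha>n+4$ is not necessary for blow-up.

As in \cite{JW2}, the proof uses a convex decreasing test function, a Hardy-type argument, and a
nonlinear Gronwall argument. The new ingredient is an identity for $(xu)^{(n+1)/2}$ which admits bounded
test functions with different exponents below and above the scale $r$. The cut-off errors are
controlled by the mass alone. For $\kappa_1\le0$, we add an iteration over scales.

The next theorem identifies blow-up with the onset of condensation. It includes the physical case.

\begin{theo}[Condensation starts at the blow-up time]\label{T3}
Let $n>0$ and $\beta\le\alpha-n-4<(n+1)\beta$, and let $u$ be the solution constructed in Theorem
\ref{T1}. Then $m_0$ is nondecreasing, and $m_0(t)>0$ for every $t>\tm$.
\end{theo}

Finally, Theorems \ref{T1} and \ref{T2} together determine the critical exponents.

\begin{cor}[Optimality]\label{C4}
For the solutions constructed in Theorem \ref{T1}, the following holds.

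(i) If $\alpha\ge n+4$, then data with $\tm<\infty$ exist if and only if
$\beta>\frac{\alpha-n-4}{n+1}$.

(ii) If $\kappa\ge\kappa_2>0$ and $T>0$, there is a family of data with $\tm>T$ along which $B$ and
$\io x^\beta\ln_+\frac1{u_0}$ are bounded, but $\io x^{\beta-\kappa}u_0$ is not. Hence the range of
$\kappa$ in (\ref{moment}) is optimal if $\kappa_1\ge\beta$.

(iii) If $\beta<\kappa_1<(n+1)\beta$, then $c[u_0]^{-n}\le\tm\le C[u_0]^{-n}$ whenever
$[u_0]\ge CL^{-\kappa_2}B$. Moreover, if $\tm<\infty$, then
\[
c(\tm-t)^{-\frac1n}\le\|x^\theta u(\cdot,t)\|_{L^\infty(\Omega)}\le C(u_0)(\tm-t)^{-\frac1n}
\qquad\mbox{for all }t\in[0,\tm).
\]
\end{cor}

We do not decide whether blow-up occurs for $\frac{\alpha-n-4}{n+1}<\beta\le0$, nor whether $\omega$ is
optimal for $\kappa_1\le\beta$; for $\kappa_1=\beta$, (\ref{life}) shows that at most the logarithm can
be improved. Uniqueness for (\ref{0}) is not known. While Theorem \ref{T2} covers all continuous weak
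solutions, the other results concern the solutions constructed here.

Several of our tools have precedents. Gradient functionals with a power of the solution as a weight
were used for the thin-film equation by Laugesen \cite{La}, and Lemma \ref{coerc} is a systematic
integration by parts in the sense of \cite{JM} which extends a computation in \cite{JW1}. Positivity is
derived by the method of Bernis and Friedman \cite{BF}. Monotonicity formulae with singular weights
were developed for thin films by Fischer \cite{Fi}. The pair (\ref{life}), (\ref{crit}) is analogous to
the optimal growth conditions for the porous medium equation \cite{AC,BCP}.

Section \ref{sec.inter} contains two inequalities for functions of one variable. Theorem \ref{T1} is
proved in Section \ref{sec.ex}, Theorem \ref{T2} and Corollary \ref{C4} in Section \ref{sec.bu}, and
Theorem \ref{T3} in Section \ref{sec.cond}. Unless otherwise stated, $c$ and $C$ are positive constants
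depending only on $n$, $\alpha$, and $\beta$. We fix a nonincreasing $\zeta\in C^\infty(\R)$ with
$\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[\frac34,\infty)$.

\section{Some localized interpolation inequalities}\label{sec.inter}
We set
\[
\mu:=\frac{2n+1}6,\quad k:=\frac1\mu,\quad q:=nk,\quad d:=n+2\mu=\frac{5n+1}3,\quad \ell:=18d,
\]
so that $q<3<q+k$. Fix $\psi\in C_0^\infty((\frac14,4))$ with $0\le\psi\le1$ and $\psi=1$ on
$[\frac12,2]$. In this section, $I\subset[\frac14,4]$ is a compact interval of length at least
$\frac12$, and $u\in C^\infty(I)$ is positive with $\psi u_x=0$ on $\partial I$. With $z:=u^\mu$, we
abbreviate
\[
X:=z_{xxx},\quad Y:=\frac{z_xz_{xx}}z,\quad Z:=\frac{z_x^3}{z^2},\quad
R:=\frac1\psi\Big(|z_{xx}|+\frac{z_x^2}z\Big)+\frac{|z_x|}{\psi^2},\quad
K:=u^n|u_{xx}|+u^{n-1}u_x^2,
\]
\[
E:=\int_I\psi^\ell z_x^2,\qquad G:=1+\int_I\psi^\ell z^q(X^2+Y^2+Z^2),\qquad
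\cR:=\int_I\psi^\ell z^qR^2 .
\]

\begin{lem}[Interpolation]\label{interp}
There is $\vartheta\in(0,\frac25)$ such that if $\int_Iu\le1$, then for all $\eta>0$,
\[
\cR\le\eta G+C(\eta),\qquad E\le CG^\vartheta,\qquad \int_{I\cap[\frac12,2]}K\le CG^{\frac35}.
\]
\end{lem}
\proof
Let $v:=\psi^{18}u$, $v_*:=\max v$, $S:=1+v_*$, $V:=\psi^{-3}z$, and
$\cL:=\int\psi^\ell z^qV^2=\int\psi^{\ell-6}u^d$. Then $\cL\le CS^d$. This follows from H\"older's
inequality if $d\le1$, and from $\psi^{\ell-6}u^d\le v^{d-1}u$ otherwise. The function
$F:=v^{d/6}=\psi^{\ell/6}z^{(q+2)/6}$ satisfies $\int F_x^6\le C(G+\cL)$. If $v_*>8$, then since
$\int v\le1$, there is a point with $v\le v_*/2$ within distance $2/v_*$ of a maximum point. Hence
$cv_*^d\le(2/v_*)^5\int F_x^6$. In any case $S^{d+5}\le C(G+S^d)$, and therefore
\begin{equation}\label{S}
S\le CG^{\frac1{d+5}}=CG^{\frac3{5n+16}}.
\end{equation}
Next, $\psi^{-2}|z_x|=|Z|^{1/3}V^{2/3}$ and $\psi^{-2}z_x^4z^{-2}=|Z|^{4/3}V^{2/3}$, and an integration
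by parts gives
\[
\int\psi^{\ell-2}z^qz_{xx}^2=-\int\psi^\ell z^q\big\{\psi^{-2}z_x(X+qY)+(\ell-2)\psi_xVY\big\}.
\]
Consequently,
\[
\cR\le C\int\psi^\ell z^q(X^2+Y^2+Z^2+V^2)^{\frac23}V^{\frac23}
\le C(G+\cL)^{\frac23}\cL^{\frac13}\le CG^{\frac23}S^{\frac d3}.
\]
By (\ref{S}), this gives the first claim. Since $z^{(4-q)/2}=u^{(n+2)/6}$ and $\ell\ge3(n+2)$,
H\"older's inequality yields
\[
E\le G^{\frac13}\Big(\int\psi^\ell u^{\frac{n+2}6}\Big)^{\frac23}\le CG^{\frac13}S^{\frac{n+2}9}
\le CG^\vartheta,\qquad \vartheta:=\frac13+\frac{n+2}{3(5n+16)}<\frac25 .
\]
Finally, $K^2\le Cz^{2(q+k-1)}R^2=Cu^{(n+5)/3}z^qR^2$ where $\psi=1$. Thus
\[
\int_{I\cap[\frac12,2]}K^2\le CS^{\frac{n+5}3}\cR\le CG^{\frac23}S^{\frac{8n+16}9}
\le CG^{\frac23+\frac8{15}}=CG^{\frac65},
\]
and the last claim follows from the Cauchy-Schwarz inequality.
\qed

The next lemma explains our choice of $\mu$.

\begin{lem}[Coercivity]\label{coerc}
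Let $b:=(k+1)(q+k-2)$ and $Q:=(X+(1-k)Y)(X+(q-k-3)Y-bZ)$. If $h\in C^1(I)$ is positive, then
\[
\int_Ih\psi^\ell z^qQ\ge c(G-1)-C\cR,
\]
where $c$ and $C$ depend only on $n$ and on bounds for $h$, $1/h$, and $|h_x|$.
\end{lem}
\proof
We have $(z^{q-2}z_x^3z_{xx})_x=z^q(XZ+3Y^2+(q-2)YZ)$ and $(z^{q-3}z_x^5)_x=z^q(5YZ+(q-3)Z^2)$.
With $b':=\frac15b(q+k-3)$, it follows that
\begin{align*}
z^qQ&=z^q\Big\{\Big(X+\frac{q-2k-2}2Y\Big)^2+\Big(3b-\frac{(4-q)^2}4\Big)Y^2+b'(3-q)Z^2\Big\}\\
&\quad+\big(b'z^{q-3}z_x^5-bz^{q-2}z_x^3z_{xx}\big)_x .
\end{align*}
As $0<q<3<q+k$, we have $b>k+1>4-q$ and $b'>0$, so that the form in braces is positive definite.
After an integration by parts, the last term contributes at most $C\int\psi^\ell z^q|Z|R$ in modulus.
Young's inequality completes the proof.
\qed

\section{Existence and extensibility of solutions}\label{sec.ex}
\subsection{Continuous weak solutions, entropy solutions, and measure solutions}\label{sec.concepts}
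Let $n>0$ and $\beta>-1$. The first two notions are those of \cite{JW1,JW2}.

\begin{defi}[Continuous weak solution, entropy solution]\label{D1}
A {\em continuous weak solution} of (\ref{0}) in $\Omega\times(0,T)$ is a nonnegative
$u\in C^0(\bar\Omega\times[0,T))$, of class $C^{4,1}$ in $((0,L]\times(0,T))\cap\{u>0\}$, such that
$\Chi x^\alpha K\in L^1_{loc}(\bar\Omega\times[0,T))$, $u_x(L,t)=0$ for a.e.~$t$, and
\begin{equation}\label{weak}
-\int_0^T\!\!\io x^\beta u\phi_t-\io x^\beta u_0\phi(\cdot,0)
=\int_0^T\!\!\io\Chi x^\alpha(-u^nu_{xx}+2u^{n-1}u_x^2)\phi_{xx}
\end{equation}
for all $\phi\in C_0^\infty(\bar\Omega\times[0,T))$ with $\phi_x(L,\cdot)=0$. It is an {\em entropy
solution} if moreover $\io x^\beta\ln u_0>-\infty$,
$\Chi x^\alpha(u^{n-2}u_{xx}^2+u^{n-4}u_x^4)\in L^1_{loc}(\bar\Omega\times[0,T))$, and for $t\in(0,T)$,
\[
\io x^\beta\ln u(\cdot,t)\ge\io x^\beta\ln u_0+\int_0^t\!\!\io\Chi x^\alpha u^{n-4}(uu_{xx}-2u_x^2)^2 .
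\]
\end{defi}

To allow for a condensate, we integrate the equation twice from $x=0$.

\begin{defi}[Measure solution]\label{D2}
Let $u\in C^0(\Omega\times[0,T))$ and $m_0:[0,T)\to\R$ be nonnegative, and set
\[
m(x,t):=m_0(t)+\int_0^xy^\beta u(y,t)dy,\qquad W(x,t):=\int_0^xm(y,t)dy .
\]
We call $(u,m_0)$ a {\em measure solution} in $\Omega\times(0,T)$ if $m(L,\cdot)$ is bounded, if
$v:=u^{(n+1)/2}$ belongs to $L^2_{loc}([0,T);W^{1,2}_{loc}(\Omega))$, and if for all
$\varphi\in C_0^1(\Omega)$ and $t\in(0,T)$,
\begin{equation}\label{W}
\io\varphi\,\big(W(\cdot,t)-W(\cdot,0)\big)=\int_0^t\cQ(\varphi),\qquad
\cQ(\varphi):=\io\Big\{\frac{2(x^\alpha\varphi)_x}{n+1}vv_x
+\frac{4(n+2)}{(n+1)^2}x^\alpha\varphi v_x^2\Big\}.
\end{equation}
\end{defi}

This is a weak form of $W_t=J$. Note that
\begin{equation}\label{phi}
\io\varphi W=\phi(0)m_0+\io\phi x^\beta u,\qquad\mbox{where }
\phi(x):=\int_x^L(y-x)\varphi(y)dy .
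\end{equation}
No condition is imposed at $x=L$. Hence the class is stable under restriction, time shifts, and
scaling: for $\rho\in(0,L]$, $a>0$, and $t_0\in[0,T)$, the functions
\begin{equation}\label{scal}
\tilde u(x,t):=a^{-1}\rho^{\beta+1}u(\rho x,t_0+a^{-n}\rho^{n\kappa_2}t),\qquad
\tilde m(x,t):=a^{-1}m(\rho x,t_0+a^{-n}\rho^{n\kappa_2}t)
\end{equation}
define a measure solution on the interval $(0,1)$.

\begin{lem}[Weak solutions are measure solutions]\label{incl}
If $u$ is a continuous weak solution, then $(u,0)$ is a measure solution with $m(L,\cdot)\equiv B$.
\end{lem}
\proof
Let $\chi_\delta(s):=1-\zeta(s/\delta)$. Then $\chi_\delta(u)\to\Chi$ and $u\chi_\delta'(u)\to0$
boundedly as $\delta\searrow0$. Since $\Chi x^\alpha K$ is integrable, $\chi_\delta(u)v\to v$ in
$L^2_{loc}([0,T);W^{1,2}_{loc}(\Omega))$, and $v_x=\frac{n+1}2\Chi u^{(n-1)/2}u_x$. Let
$\varphi\in C_0^\infty(\Omega)$. We integrate by parts in
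$\iint x^\alpha\varphi\chi_\delta(u)u^nu_{xx}$ and use dominated convergence to obtain
\[
\int_0^t\!\!\io\Chi x^\alpha(-u^nu_{xx}+2u^{n-1}u_x^2)\varphi=\int_0^t\cQ(\varphi).
\]
Now we test (\ref{weak}) with $(x,s)\mapsto\phi(x)\zeta(\frac{s-t}\delta)$ and let $\delta\searrow0$.
The choice $\phi\equiv1$ gives $m(L,t)=B$. With $\phi$ from (\ref{phi}) we get (\ref{W}), which extends
to $\varphi\in C_0^1(\Omega)$ by density.
\qed

\subsection{A family of approximate problems}
In the rest of this section, the hypotheses of Theorem \ref{T1} are in force, so that $\theta>0$. For
$\eps\in(0,1)$ with $4\eps^2\le L$, let
\[
\Oe:=(\eps^2,L),\qquad g(x)=g_\eps(x):=x^\alpha\Big(\frac x{x+\eps}\Big)^{2n|\kappa_2|}.
\]
The second factor will suppress the energy flux through the left endpoint. We choose positive
$u_{0\eps}\in C^\infty(\overline{\Oe})$, constant near each endpoint, such that
$\|u_{0\eps}-u_0\|_{W^{1,2}(\Oe)}\to0$, and consider for small $\eps$
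\begin{equation}\label{eps}
x^\beta u_t=(J_\eps)_{xx},\quad J_\eps:=gu^{n+2}(u^{-1})_{xx}\quad\mbox{in }\Oe,\qquad
u_x=(gu_{xx})_x=0\quad\mbox{on }\partial\Oe,
\end{equation}
with $u(\cdot,0)=u_{0\eps}$. This is a quasilinear parabolic problem with linear boundary conditions
whose principal parts are $u_x$ and $u_{xxx}$. By classical theory \cite{Lu,So}, it has a smooth positive
solution $u_\eps$ on a maximal interval $[0,T_\eps)$, which can be continued as long as $u_\eps$ stays
bounded in $C^5$ and away from zero. Since $(J_\eps)_x=0$ on $\partial\Oe$, the mass
$\int_{\Oe}x^\beta u_\eps$ is conserved.

We often omit the index $\eps$. For $r\in\overline{\Oe}$, we set
\[
I_r:=(\tfrac r2,2r)\cap\Oe,\qquad I_r^*:=(\tfrac r4,4r)\cap\Oe,\qquad
A(r,t):=\frac1r\int_{I_r^*}u(x,t)dx .
\]
Note that $|I_r|\ge\frac r2$.

\begin{lem}[Local estimates]\label{local}
There is $\gamma\in(0,1)$ such that the following holds. Let $0\le t_0<t_1<T_\eps$, let
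$A(r,\cdot)\le a$ on $[t_0,t_1]$, and set
$s:=a^nr^{-\beta-4}g(r)(t_1-t_0)\le a^nr^{n\theta}(t_1-t_0)$. Then
\begin{align}
r\int_{I_r}(u^\mu)_x^2(\cdot,t_1)&\le r\int_{I_r^*}(u^\mu)_x^2(\cdot,t_0)+Ca^{2\mu}\min\{s,1\},
\label{loc1}\\
\int_{t_0}^{t_1}\!\!\int_{I_r}gK&\le Cr^{\beta+3}a\,(s^\gamma+s).\label{loc2}
\end{align}
\end{lem}
\proof
We replace $u$ by $a^{-1}u(rx,t_0+(t_1-t_0)t/s)$ and $g$ by $g(rx)/g(r)$. We may then assume that
$r=a=1$ and $[t_0,t_1]=[0,s]$, and that $g$, $1/g$, and $|g_x|$ are bounded by $C$ on
$I:=\overline{I_1^*}$. In the notation of Section \ref{sec.inter}, we have
\[
z_t=-x^{-\beta}z^{1-k}(gP)_{xx},\qquad P:=z^{q+k-1}\Big(z_{xx}-(k+1)\frac{z_x^2}z\Big),
\]
and $z_x=(gP)_x=0$ at those endpoints of $I$ near which $\psi$ does not vanish. Two integrations by
parts give
\[
E'=-2\int_I\big(x^{-\beta}z^{1-k}(\psi^\ell z_x)_x\big)_x\,(gP)_x .
\]
The two factors equal $x^{-\beta}\psi^\ell z^{1-k}\{X+(1-k)Y+O(R)\}$ and
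$gz^{q+k-1}\{X+(q-k-3)Y-bZ+O(R)\}$, respectively. Lemma \ref{coerc} with $h=x^{-\beta}g$, Young's
inequality, and Lemma \ref{interp} therefore yield
\begin{equation}\label{ode}
E'+cG\le C\qquad\mbox{and}\qquad E'+cE^{1/\vartheta}\le C .
\end{equation}
Thus $E(s)\le E(0)+Cs$ and $E(s)\le\max\{E(0),C\}$, which proves (\ref{loc1}). For
$t\le\min\{s,1\}$, ODE comparison also gives $E(t)\le Ct^{-\vartheta/(1-\vartheta)}$, whatever $E(0)$
is. Hence
\[
\int_{t/2}^tG^{\frac35}\le t^{\frac25}\Big(\int_{t/2}^tG\Big)^{\frac35}
\le Ct^{\frac25}\big(E(\tfrac t2)+t\big)^{\frac35}\le Ct^\gamma,\qquad
\gamma:=\frac25-\frac{3\vartheta}{5(1-\vartheta)}>0 .
\]
Dyadic summation and Lemma \ref{interp} prove (\ref{loc2}) for $s\le1$. If $s>1$, we split $[0,s]$
into at most $2s$ intervals of length at most one.
\qed

We choose $\chi_r\in C_0^\infty((\frac r2,2r))$ such that $0\le\chi_r\le1$, $\chi_r=1$ on
$[\frac{3r}4,\frac{3r}2]$, $r|\chi_r'|+r^2|\chi_r''|\le C$, and $\chi_r'=0$ on $\partial\Oe$. For this it
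suffices to place each transition in a half of the available zone whose interior misses
$\partial\Oe$. We take $\chi_r$ independent of $\eps$ once $\eps^2<\frac r2$. Testing (\ref{eps}) with
$\chi_r$ and using $|J_\eps|\le2gK$, in the situation of Lemma \ref{local} we obtain
\begin{equation}\label{loc3}
\Big|\int\chi_rx^\beta\big(u(\cdot,t_1)-u(\cdot,t_0)\big)\Big|\le Cr^{\beta+1}a\,(\bar s^\gamma+\bar s),
\qquad \bar s:=a^nr^{n\theta}(t_1-t_0).
\end{equation}

\begin{lem}[Global solvability and compactness]\label{comp}
We have $T_\eps=\infty$ and
\begin{equation}\label{sup}
\sup_{I_r}u_\eps(\cdot,t)\le C(u_0)\Big(1+\sup_{t'\le t}A(r,t')\Big),\qquad
A(r,t)\le C(u_0)r^{-\beta-1}.
\end{equation}
Along a sequence $\eps=\eps_j\searrow0$, the functions $u_\eps$ converge to a positive limit $u$ in
$C^0_{loc}((0,L]\times[0,\infty))$ and in $C^\infty_{loc}((0,L]\times(0,\infty))$.
\end{lem}
\proof
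Mass conservation gives the second bound in (\ref{sup}). The first follows from (\ref{loc1}) with
$t_0=0$, because $\inf_{I_r}u\le2A$ and $\int x(u_{0\eps}^\mu)_x^2\le C(u_0)$.

We now fix $\eta>0$ and $T>0$ and consider $r\ge\eta$ and $t<\min\{T,T_\eps\}$. In the rest of this
proof, constants may depend on $\eta$, $T$, and $u_0$, but not on $\eps$. By (\ref{loc1}), $z=u^\mu$ is
bounded in $W^{1,2}(I_r)$.

\step1 We bound $u$ from below. Let $w:=1/u$, $p:=4(n+1)/n$, and $\chi:=\chi_r^p$. Then
\begin{align*}
\frac1{(n+1)(n+2)}\frac d{dt}\int\chi x^\beta w^{n+1}
&=-\frac1{n+2}\int gw^{-n-2}w_{xx}(\chi w^{n+2})_{xx}\\
&=-\int g\chi\Big(\frac{w_{xx}^2}w+\frac{2(n+1)}3\frac{w_x^4}{w^3}\Big)
+\frac{n+1}3\int(g\chi)_x\frac{w_x^3}{w^2}\\
&\quad-\int g\Big(2\chi_x\frac{w_xw_{xx}}w+\frac{\chi_{xx}w_{xx}}{n+2}\Big).
\end{align*}
By Young's inequality, the right-hand side is at most
$C\int\chi_r^{p-4}w\le C(1+\int\chi x^\beta w^{n+1})$. Hence $\int\chi z^{-q-k}=\int\chi w^{n+1}\le C$.
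Since $z(x,t)\le z(r,t)+C|x-r|^{1/2}$ in $I_r$ and $q+k>2$, this forces $z(r,t)\ge c$.

\step2 We derive higher regularity. We test (\ref{eps}) with bump functions in $C_0^\infty(I_r)$ of
width $\delta$ and integral one. By (\ref{loc2}) and the spatial H\"older bound, we find
$|u(x,t_1)-u(x,t_0)|\le C(\delta^{1/2}+\delta^{-3}|t_1-t_0|^\gamma)$ for all small $\delta$. So $u$ is
uniformly H\"older continuous in $(x,t)$. It solves
\[
u_t+x^{-\beta}gu^nu_{xxxx}=F,\qquad |F|\le C\big\{(1+|u_x|)|u_{xxx}|+u_{xx}^2+u_x^4+1\big\}.
\]
By (\ref{ode}) and Step 1, $u$ is bounded in $L^\infty_tW^{1,2}_x\cap L^2_tW^{3,2}_x$. Thus $u_x$,
$u_{xx}$, and $F$ are bounded in $L^{10}$, $L^{10/3}$, and $L^{5/3}$, respectively. If $F$ is bounded in
$L^p$ for some $p\in(1,\infty)$, then the linear estimates of \cite{So} bound $u$ in $W^{4,1}_p$,
locally for $t>0$ and up to the lateral boundary. Gagliardo-Nirenberg interpolation with
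$L^\infty_tW^{1,2}_x$ then bounds $\partial_x^iu$ in $L^{7p/(2i-1)}$ for $i=1,2,3$, and hence $F$ in
$L^{7p/6}$. After finitely many steps $p>5$, so that $u_{xxx}$ is H\"older continuous, and Schauder
estimates bound all derivatives.

Taking $\eta=\eps^2$ shows that $T_\eps=\infty$. The last claim follows from the Arzel\`a-Ascoli
theorem.
\qed

\subsection{Propagation of bounds for local averages}
\begin{lem}[Propagation]\label{prop}
There are $c_0>0$ and $C_0>0$ with the following property. Let $M,\Lambda>0$,
$h(r):=\min\{M,\Lambda r^{-\theta}\}$, $r_0\in\overline{\Oe}$, and $0\le t_0<t_1\le t_0+c_0\Lambda^{-n}$.
Suppose that for $r\in\overline{\Oe}$,
\[
A(r,t_0)\le h(r)\quad\mbox{if }r\le4r_0,\qquad\quad
A(r,\cdot)\le h(r)\ \mbox{ on }[t_0,t_1]\quad\mbox{if }r_0<r\le4r_0 .
\]
Then $A(r,\cdot)\le C_0h(r)$ on $[t_0,t_1]$ for all $r\le4r_0$. The same holds for the limit $u$, with
$(0,L]$ in place of $\overline{\Oe}$, provided that $u\in C^0(\bar\Omega\times[t_0,t_1])$.
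\end{lem}
\proof
The function $\Gamma(t):=\sup\{A(r,t')/h(r)\ |\ r\le4r_0,\ t_0\le t'\le t\}$ is continuous, and
$\Gamma(t_0)\le1$. If $r\le r_0$, we cover $I_r^*$ by a bounded number of intervals
$[\frac34r',\frac32r']$ with $r'\in I_r^*$, and apply (\ref{loc3}) to each $r'$ with
$a=\Gamma(t)h(r')$. Here $\bar s\le c_0\Gamma^n(t)$ and $h(r')\le4^\theta h(r)$. Together with the
hypothesis for $r>r_0$, this gives
\[
\Gamma\le C_1+C_1\Gamma\big\{(c_0\Gamma^n)^\gamma+c_0\Gamma^n\big\}\qquad\mbox{on }[t_0,t_1],
\]
with $C_1\ge1$ independent of $c_0$. For small $c_0$, this excludes the value $\Gamma=2C_1=:C_0$.
Since (\ref{loc3}) passes to the limit $\eps_j\searrow0$, the argument applies to $u$ as well.
\qed

\subsection{Proof of Theorem \ref{T1}}
Let $u$ be the limit from Lemma \ref{comp}. It satisfies the PDE, the conditions at $x=L$, the initial
condition, and (ii). We define
\[
\tm:=\sup\Big\{T\ge0\ \Big|\ \sup_j\|u_{\eps_j}\|_{C^0(\overline{\Omega_{\eps_j}}\times[0,T])}<\infty\Big\}.
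\]

\step1 We prove (iii). Let $t_0=0$ or $0<t_0<\tm$. The functions $u_{\eps_j}(\cdot,t_0)$ are uniformly
bounded and converge locally uniformly, and $\theta>0$. Hence for large $j$, they satisfy
$A(r,t_0)\le\min\{M,\Lambda r^{-\theta}\}$ with some $M>0$ and $\Lambda:=C[u(\cdot,t_0)]$. Lemma
\ref{prop} with $r_0=L$ and (\ref{sup}) give $\tm\ge t_0+c_0\Lambda^{-n}$. This shows that $\tm>0$ and
proves (\ref{life}). The remaining claims in (iii) follow from
$[v]\le CL^\theta\|v\|_{L^\infty(\Omega)}$ and from $[u(\cdot,t)]\le L^{-\kappa_2}B$ when $\kappa_2\le0$.

\step2 We show continuity at $x=0$. Let $T<\tm$. Then (\ref{loc1}) and (\ref{loc3}) apply on $[0,T]$
with $a$ independent of $r$ and $j$. In the limit, (\ref{loc1}) gives
\[
r\int_{I_r}(u^\mu)_x^2(\cdot,t)\le4\int_0^{4r}x(u_0^\mu)_x^2+C(u_0,T)r^{n\theta}
\qquad\mbox{for }t\le T,\ r<\tfrac L4.
\]
So the oscillation of $u(\cdot,t)$ on $I_r$ tends to zero as $r\searrow0$, uniformly for $t\le T$. By
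(\ref{loc3}), the mean of $u(\cdot,t)$ with weight $\chi_rx^\beta$ tends uniformly to $u_0(0)$. With
$u(0,t):=u_0(0)$, we thus have $u\in C^0(\bar\Omega\times[0,\tm))$.

\step3 We pass to the limit in the equation. Let $T>0$ and $\phi\in C^\infty(\bar\Omega\times[0,T])$
with $\phi_x(L,\cdot)=0$. With $r:=\eps^2$, we test (\ref{eps}) with
\[
\phi_\eps(x,t):=\phi(x,t)-\phi_x(r,t)(x-r)\zeta\Big(\frac xr-1\Big),
\]
whose $x$-derivative vanishes on $\partial\Oe$. The correction is supported in $\overline{I_r}$. It is
$O(r)$ together with its time derivative, and its second $x$-derivative is $O(r^{-1})$. Lemma
\ref{local} applies with $a=C(u_0)r^{-\beta-1}$. Since $g(r)\le r^{\alpha+n|\kappa_2|}$, we have
$s=O(r^{n|\kappa_2|-n\kappa_2})=O(1)$, and so $\int_0^T\int_{I_r}|J_\eps|=O(r^2)$. Therefore,
\begin{equation}\label{weakeps}
\int_{\Oe}x^\beta u_\eps\phi\,\Big|_{t=0}^{t=T}-\int_0^T\!\!\int_{\Oe}x^\beta u_\eps\phi_t
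=\int_0^T\!\!\int_{\Oe}J_\eps\phi_{xx}+O(\eps^2).
\end{equation}
By Lemma \ref{comp}, and by (\ref{loc2}) near $t=0$, we have $J_{\eps_j}\to J$ in
$L^1((\eta,L)\times(0,T))$ for each $\eta>0$. By mass conservation, $m_0\ge0$ and
$x^\beta u_{\eps_j}dx\rightharpoonup m_0\delta_0+x^\beta u\,dx$ for each $t$. Taking $\phi$ as in
(\ref{phi}) and integrating by parts once, we obtain (\ref{W}). The required regularity of
$u^{(n+1)/2}$ follows from (\ref{loc1}).

If $T<\tm$, then $m_0=0$ on $[0,T]$ by dominated convergence. Summing (\ref{loc2}) over dyadic
intervals gives $\int_0^T\int_{\{x<\eta\}}gK\le C(u_0,T)\eta^{\beta+3}$ for all $\eta\le L$, uniformly in
$j$. Hence $x^\alpha K\in L^1(\Omega\times(0,T))$ for the limit, and (\ref{weakeps}) yields
(\ref{weak}).

\step4 We verify the entropy conditions. Integration by parts and Young's inequality give, for
$u=u_\eps$,
\begin{align*}
\frac d{dt}\int x^\beta\ln u&=\int gu^{n-4}(uu_{xx}-2u_x^2)^2
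=\int gu^{n-2}u_{xx}^2+\frac{4n}3\int gu^{n-4}u_x^4+\frac43\int g_xu^{n-3}u_x^3\\
&\ge\int gu^{n-2}u_{xx}^2+n\int gu^{n-4}u_x^4-C\int x^{\alpha-4}u^n .
\end{align*}
Here $\alpha-4>\beta>-1$, and the $u_{\eps_j}$ are uniformly bounded for $t\le T<\tm$. After an
integration in time, Fatou's lemma gives both the integrability conditions and the entropy inequality
in Definition \ref{D1}.
\qed

\section{Blow-up}\label{sec.bu}
In this section we assume (\ref{range}), so that $\kappa_2>0$. In all lemmas, $(u,m_0)$ is an arbitrary
measure solution in $(0,1)\times(0,T)$, and $B>0$ is an upper bound for $m(1,\cdot)$. We write
\[
f:=(xu)^{\frac{n+1}2},\qquad D:=x\partial_x .
\]

\subsection{An estimate away from the origin}
The following lemma takes over the role played by the entropy inequality in \cite{JW2}.

\begin{lem}[Control by the mass]\label{ann}
For all $t\in(0,T)$,
\[
\int_0^t\!\!\int_{1/2}^{3/4}u^{n+1}\le C\sup_{0<x<1}\big(W(x,t)-W(x,0)\big)_+
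+C\int_0^t\Big(\int_{1/4}^1u\Big)^{n+1}\le C(B+B^{n+1}t).
\]
\end{lem}
\proof
Denote the supremum by $\Delta$. Let $\chi\in C_0^\infty((\frac14,1))$ satisfy $0\le\chi\le1$ and
$\chi=1$ on $[\frac12,\frac34]$, and let $F:=\chi^{n+1}u^{(n+1)/2}$. From (\ref{W}) with
$\varphi=x^{-\alpha}\chi^{2n+2}$ and Young's inequality, we get
\[
\int_0^t\!\!\int F_x^2\le C\Delta+C\int_0^t\!\!\int\chi^{2n}u^{n+1}
\le C\Delta+C\int_0^t\|F\|_{L^\infty}^{\frac{2n}{n+1}}\int_{1/4}^1u .
\]
As $\|F\|_{L^\infty}^2\le\int F_x^2$, another application of Young's inequality proves the claim.
\qed

\subsection{Integration by parts}
For smooth $\sigma$, we define $\cV[\sigma]:=2(\sigma D^2\sigma-(D\sigma)^2+\sigma D\sigma)$. Direct
computation shows that
\begin{equation}\label{V}
\cV[\sigma_1\sigma_2]=\sigma_1^2\cV[\sigma_2]+\sigma_2^2\cV[\sigma_1],\qquad
\cV[\sigma]=\sigma^2(D^2+D)\ln\sigma^2\quad\mbox{where }\sigma\ne0 .
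\end{equation}

\begin{lem}[Sum of squares]\label{sos}
For $\sigma\in C_0^\infty((0,1))$ and a.e.~$t\in(0,T)$,
\[
(n+1)\,\cQ(x^{-\kappa_1-2}\sigma^2)
=\int_0^1\Big\{\frac4{n+1}\sigma^2(Df)^2+4\big(D(\sigma f)\big)^2+\cV[\sigma]f^2\Big\}\frac{dx}x .
\]
\end{lem}
\proof
We insert $x^\alpha\varphi=x^{n+2}\sigma^2$ and $v=x^{-(n+1)/2}f$ into the definition of $\cQ$. The
left-hand side becomes
\[
\int_0^1\Big\{\frac{4(n+2)}{n+1}\sigma^2(Df)^2+4\sigma D\sigma\,fDf-(n+1)D(\sigma^2)f^2
-(n+2)\sigma^2D(f^2)\Big\}\frac{dx}x .
\]
After an integration by parts, the last two terms combine to $2\sigma D\sigma\,f^2$. Moreover,
\[
4\sigma^2(Df)^2+4\sigma D\sigma\,fDf=4\big(D(\sigma f)\big)^2-4(D\sigma)^2f^2-2\sigma D\sigma\,D(f^2).
\]
It remains to integrate the last term by parts.
\qed

\subsection{An integral inequality for truncated moments}
Condition (\ref{range}) is exactly what allows us to fix $\lambda$ and $\nu_0\in(0,1)$ with
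\begin{equation}\label{lambda}
\max\{0,\kappa_1\}<\lambda<\lambda+\nu_0<(n+1)\beta .
\end{equation}
If $\kappa_1>0$, we also require $\nu_0<\kappa_1$. Let $r\in(0,1]$ and $\nu\in(0,\nu_0]$, and let $p(x)$
be either $x^\nu$ or $\exp(x^\nu)$. We set
\[
\varphi(x):=\zeta^2(x)\Big(\frac x{x+r}\Big)^\lambda p(x)\,x^{-\kappa_1-2},\qquad
y(t):=\int_0^1\varphi W=\phi(0)m_0+\int_0^1\phi x^\beta u,
\]
with $\phi$ as in (\ref{phi}). Since $\lambda>\kappa_1$, the number $\phi(0)=\int_0^1x\varphi$ is finite.
As $0\le W\le Bx$, the function $y$ is a uniform limit of integrals which are continuous by (\ref{W}).
Hence $y$ is continuous on $[0,T)$.

\begin{lem}[Integral inequality for $y(t)$]\label{mono}
For all $t\in(0,T)$,
\begin{equation}\label{m1}
y(t)\ge y(0)+c\int_0^t\!\!\int_0^{3/4}\Big(\frac x{x+r}\Big)^\lambda x^\nu
\big\{\nu f^2+\zeta^2(Df)^2\big\}\frac{dx}x-C\int_0^t\!\!\int_{1/2}^{3/4}u^{n+1}.
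\end{equation}
If $m_0=0$ a.e.~in $(0,T)$, then moreover
\begin{equation}\label{m2}
y(t)\ge y(0)+\frac{c\nu}{H^n}\int_0^ty^{n+1}-C\int_0^t\!\!\int_{1/2}^{3/4}u^{n+1},
\end{equation}
where
\[
H:=\int_0^1\big\{\phi^{n+1}(x)\,x^{(n+1)\beta-\lambda-\nu}(x+r)^\lambda\big\}^{\frac1n}\frac{dx}x<\infty .
\]
\end{lem}
\proof
For $\eta>0$ and $\delta\in(0,\frac12)$, let
\[
\sigma_0^2:=\Big(\frac x{x+\eta}\Big)^{(n+1)\beta}\Big(\frac x{x+r}\Big)^\lambda p,\qquad
\sigma:=\zeta(x)\Big(1-\zeta\Big(\frac x\delta\Big)\Big)\sigma_0 .
\]
We have $(D^2+D)\ln\frac x{x+r}=\frac{r^2}{(x+r)^2}\ge0$, the same with $\eta$ for $r$, and
$p\,(D^2+D)\ln p\ge\nu x^\nu$. By (\ref{V}), therefore, $\cV[\sigma_0]\ge\nu x^\nu\sigma_0^2/p$ and
\[
\cV[\sigma]\ge\frac{\nu x^\nu}p\sigma^2-C\chi_{(\frac12,\frac34)}
-C(\eta,r)\,\delta^{(n+1)\beta+\lambda}\chi_{(\frac\delta2,\frac{3\delta}4)} .
\]
Lemma \ref{ann}, applied to (\ref{scal}) with $\rho=\delta$ and $a=1$, gives
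\[
\int_0^t\!\!\int_{\delta/2}^{3\delta/4}f^2\frac{dx}x
\le C\delta^{-\kappa_1}\big(B+B^{n+1}\delta^{-n\kappa_2}t\big)=O\big(\delta^{-(n+1)\beta}\big).
\]
So the inner cut-off contributes an error $O(\delta^\lambda)$. We insert Lemma \ref{sos} into (\ref{W})
and let first $\delta\searrow0$ and then $\eta\searrow0$, using dominated convergence on the left and
Fatou's lemma on the right. This gives (\ref{m1}) with $\nu\zeta^2f^2$ in place of $\nu f^2$. The
difference is absorbed by the last term of (\ref{m1}).

At times with $m_0=0$, H\"older's inequality shows that
\[
y^{n+1}=\Big(\int_0^{3/4}\phi x^\beta f^{\frac2{n+1}}\frac{dx}x\Big)^{n+1}
\le H^n\int_0^{3/4}\Big(\frac x{x+r}\Big)^\lambda x^\nu f^2\frac{dx}x .
\]
This proves (\ref{m2}). The integral $H$ is finite by (\ref{lambda}), since $\phi$ is bounded.
\qed

\subsection{Blow-up. Proof of Theorem \ref{T2} and Corollary \ref{C4}}
We first treat the case $\kappa_1>0$. Let $\kappa:=\kappa_1-\nu$ if $p=x^\nu$, and $\kappa:=\kappa_1$ if
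$p=\exp(x^\nu)$. Then $0<\kappa_1-\nu_0\le\kappa\le\kappa_1<\lambda$. Hence for $r\le\frac18$, uniformly
in $\nu$,
\begin{equation}\label{phibd}
\phi(x)\le C(x+r)^{-\kappa}\quad\mbox{on }[0,1],\qquad \phi(x)\ge cr^{-\kappa}\quad\mbox{on }[0,r].
\end{equation}
Indeed, $\phi(x)\le C\int_x^1(\frac s{s+r})^\lambda s^{-\kappa-1}ds$ for all $x$, and
$\phi(x)\ge r\int_{2r}^{4r}\varphi$ for $x\le r$.

\begin{lem}[Bound for the initial mass, $\kappa_1>0$]\label{pos}
Let $\kappa_1>0$ and $m_0=0$ a.e.~in $(0,T)$. Then
\begin{equation}\label{trace}
m(r,0)\le C\big(B+T^{-\frac1n}\big)\omega(r)\qquad\mbox{for all }r\in(0,1].
\end{equation}
If $\kappa_1=\beta$, then furthermore, for each $t\in(0,T)$,
\begin{equation}\label{diss}
\int_0^t\!\!\int_r^{1/2}(Df)^2\frac{dx}x\le C(B,T,t)\Big(\ln\frac er\Big)^{1+\frac1n}
\qquad\mbox{for all }r\in(0,\tfrac18].
\end{equation}
\end{lem}
\proof
We may assume that $r\le\frac18$. By (\ref{m2}) and Lemma \ref{ann}, for $t<T':=\min\{T,B^{-n}\}$,
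\[
y(t)\ge\Phi(t):=y(0)-CB+c\nu H^{-n}\int_0^ty^{n+1}.
\]
If $\Phi(0)>0$, then $\Phi'\ge c\nu H^{-n}\Phi^{n+1}$ on $[0,T')$, which forces
$\Phi(0)\le H(nc\nu T')^{-1/n}$. In view of (\ref{phibd}), in any case
\begin{equation}\label{y0}
cr^{-\kappa}m(r,0)\le y(0)\le C\big(1+\nu^{-\frac1n}H\big)\big(B+T^{-\frac1n}\big).
\end{equation}
Splitting the integral $H$ at $x=r$, from (\ref{phibd}) and (\ref{lambda}) we obtain
\[
H\le C\Big(r^\xi+\int_r^1x^{\xi-1}dx\Big),\qquad \xi:=\frac{(n+1)(\beta-\kappa)-\nu}n .
\]
For $p=x^\nu$, we have $\xi=\kappa_2-\kappa$. We now distinguish three cases.

If $\kappa_1>\beta$, we take $p=x^\nu$ with a fixed $\nu<\kappa_1-\kappa_2$. Then $\xi<0$ and
$H\le Cr^{\kappa_2-\kappa}$.

If $\kappa_1<\beta$, we take $p=\exp(x^\nu)$ with a fixed $\nu<(n+1)(\beta-\kappa_1)$. Then $\xi>0$ and
$H\le C$.

If $\kappa_1=\beta$, we take $p=x^\nu$ with $\nu=\nu_0/\ln\frac er$. Then $\xi=\nu$,
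$H\le C\ln\frac er$, and $r^\kappa\le er^\beta$.

In each case, (\ref{y0}) gives (\ref{trace}). In the last case, we also apply (\ref{y0}) to the solution
shifted by $t$, and get $y(t)\le C(\ln\frac er)^{1+1/n}(B+(T-t)^{-1/n})$. Since
$(\frac x{x+r})^\lambda x^\nu\ge c$ for $x\ge r$, (\ref{diss}) follows from (\ref{m1}) and Lemma
\ref{ann}.
\qed

If $\kappa_1\le0$, the weight $\phi$ no longer gains a power of $r$. We recover one by iterating the
next lemma. It says that a concentrated solution can avoid condensation only by drawing in additional
mass.

\begin{lem}[Growth of the mass]\label{growth}
There exist $\delta\in(0,1)$ and $\kappa_0\in(0,\kappa_2)$, depending only on $n$, $\alpha$, and
$\beta$, such that if $T>1$, $m_0=0$ a.e., and $m(\delta,0)\ge1$, then
$m(1,t)\ge\delta^{-\kappa_0}$ for some $t\in[0,1]$.
\end{lem}
\proof
Let $\delta,\eps\in(0,1)$, and suppose that $m(\delta,0)\ge1$ but $m(1,\cdot)<1+\eps$ on $[0,1]$. We take
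$r=1$ and $p=x^{\nu_0}$, and set $\bar y:=y/\phi(0)$. As $\phi$ is nonincreasing with
$\phi(\frac14)<\phi(0)$, we have
\[
\bar y(0)\ge\frac{\phi(\delta)}{\phi(0)},\qquad \bar y(t)\le1+\eps-c\int_{1/4}^1u(\cdot,t)
\quad\mbox{for }t\in[0,1].
\]
Moreover, $W(x,t)-W(x,0)\le(1+\eps)x-(x-\delta)\le\eps+\delta$. Hence (\ref{m2}) and the first
inequality in Lemma \ref{ann} give
\[
\bar y(t)\ge1-\eta+\int_0^t\big\{c_1\bar y^{n+1}-c_2(1+\eps-\bar y)^{n+1}\big\},\qquad
\eta:=1-\frac{\phi(\delta)}{\phi(0)}+C(\eps+\delta),
\]
with positive $c_1$ and $c_2$ independent of $\eps$ and $\delta$. Let $\eps$ and $\delta$ be so small
that $\eta+\eps<\frac{c_1}2$, and that the integrand is at least $\frac{c_1}2$ whenever
$1-2\eta\le\bar y\le1+\eps$. By continuity, $\bar y\ge1-\eta$ on $[0,1]$. But then
$\bar y(1)\ge1-\eta+\frac{c_1}2>1+\eps$, a contradiction. We fix such a $\delta$ and decrease $\eps$
until $1+\eps=\delta^{-\kappa_0}$ with some $\kappa_0<\kappa_2$.
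\qed

\begin{lem}[Bound for the initial mass, $\kappa_1\le0$]\label{neg}
If $m_0=0$ a.e.~in $(0,T)$, then (\ref{trace}) holds with $\omega(r)=r^{\kappa_0}$.
\end{lem}
\proof
Suppose that $M:=r^{-\kappa_0}m(r,0)>0$. Let $r_i:=\delta^{-i}r$ for $0\le i\le N$, where
$\delta<r_N\le1$, and let $\tau_i:=(Mr_{i-1}^{\kappa_0})^{-n}r_i^{n\kappa_2}$. Since $\kappa_0<\kappa_2$,
we have $\sum_{i=1}^N\tau_i\le C_1M^{-n}$. If $C_1M^{-n}\ge T$, we are done.

Otherwise, let $t_0:=0$. If $1\le i\le N$ and $m(r_{i-1},t_{i-1})\ge Mr_{i-1}^{\kappa_0}$, we apply Lemma
\ref{growth} to (\ref{scal}) with $\rho=r_i$, $a=Mr_{i-1}^{\kappa_0}$, and initial time $t_{i-1}$. This
provides $t_i\in[t_{i-1},t_{i-1}+\tau_i]\subset[0,T)$ such that $m(r_i,t_i)\ge Mr_i^{\kappa_0}$. By
induction, $B\ge m(r_N,t_N)\ge M\delta^{\kappa_0}$.
\qed

\proofc of Theorem \ref{T2}.\quad
By Lemmas \ref{pos} and \ref{neg} and the scaling (\ref{scal}) with $\rho=L$ and $a=1$, condition
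(\ref{crit}) excludes any measure solution in $\Omega\times(0,T)$ which starts from $u_0$, has total mass
$B$, and satisfies $m_0=0$ a.e. All assertions now follow from Lemma \ref{incl} and Theorem
\ref{T1} (i).
\qed

\proofc of Corollary \ref{C4}.\quad
(i) Necessity is contained in Theorem \ref{T1} (iii). Conversely, if $\beta>\frac{\alpha-n-4}{n+1}\ge0$,
we add to the constant $1$ a smooth nonnegative bump of unit mass supported in $(0,r)$. Since
$\omega(r)\to0$ as $r\searrow0$, (\ref{crit}) holds for small $r$.

(ii) Let $u_0:=a(x+\eta)^{-\theta}$ with $\eta\in(0,1)$. Then $[u_0]\le a/\kappa_2$, so that $\tm>T$ by
(\ref{life}) for a small fixed $a>0$. The mass and $1/u_0$ are bounded uniformly in $\eta$. Since
$\beta-\kappa-\theta\le-1$, we have $\io x^{\beta-\kappa}u_0\to\infty$ as $\eta\searrow0$.

(iii) Lemma \ref{pos} gives $[u(\cdot,t)]\le C(L^{-\kappa_2}B+(\tm-t)^{-1/n})$ for $t<\tm$. The claims
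follow from this, (\ref{life}), and (\ref{sup}), because
$r^\theta A(r,t)\le C[u(\cdot,t)]\le C\|x^\theta u(\cdot,t)\|_{L^\infty(\Omega)}$.
\qed

\section{Condensation}\label{sec.cond}
\subsection{Monotonicity of the condensate}
\begin{lem}[The condensate cannot decrease]\label{incr}
If $0<\kappa_1<(n+1)\beta$, then $m_0$ is nondecreasing for every measure solution.
\end{lem}
\proof
By (\ref{scal}), it suffices to show that $m_0(t)\ge m_0(0)$ when $L=1$. With $p=x^{\nu_0}$, (\ref{m1})
and Lemma \ref{ann} give $y(t)\ge y(0)-C(B+B^{n+1}t)$. We divide by $\phi(0)$ and let $r\searrow0$. By
(\ref{phibd}), $\phi(0)\to\infty$ and $1\ge\phi(x)/\phi(0)\to0$ for each $x>0$. Hence $y/\phi(0)\to m_0$
at each time, and the claim follows.
\qed

\subsection{Proof of Theorem \ref{T3}}
The hypotheses imply $\kappa_1\ge\beta>0$, so that $m_0$ is nondecreasing by Lemma \ref{incr}. Suppose
that $m_0(T)=0$ for some $T>\tm$. Then $m_0=0$ on $[0,T]$. We shall show that $[u(\cdot,t)]$ remains
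bounded as $t\nearrow\tm$, which contradicts (\ref{life}).

If $\kappa_1>\beta$, this is immediate, since Lemma \ref{pos} gives
$[u(\cdot,t)]\le C(L^{-\kappa_2}B+(T-t)^{-1/n})$.

Let now $\kappa_1=\beta$, so that $\theta=1$. Because of the logarithm, (\ref{trace}) does not suffice.
We use (\ref{diss}) to find $N$ intervals, each of which delays the growth of $u$ near the origin by a
time of order $1/N$.

\step1 We claim that there are $c_1>0$ and $C_1\ge1$, depending only on $n$, $\alpha$, and $\beta$,
with the following property. Let $0<\rho\le\frac L{64}$, $U_\rho:=(\frac\rho8,32\rho)$, $\Lambda>0$, and
$t_0\in[0,\tm)$. If
\begin{equation}\label{hyp}
\int_0^{\tm}\!\!\int_{U_\rho}(Df)^2\frac{dx}x\le\Lambda\qquad\mbox{and}\qquad
A(r,t_0)\le\frac\Lambda\rho\quad\mbox{for }r\le32\rho,
\end{equation}
then
\begin{equation}\label{concl}
A(r,t)\le\frac{C_1\Lambda}\rho\qquad\mbox{for }r\le4\rho\mbox{ and }
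t\in[t_0,t_0+c_1\Lambda^{-n}]\cap[0,\tm).
\end{equation}
Fix a nonnegative $\chi\in C_0^\infty((\frac18,32))$ with $\chi=1$ on $[\frac14,16]$, and let
$w(t):=\rho^{-\beta}\int\chi(\frac x\rho)x^\beta u(x,t)dx$. Then $w(t_0)\le C\Lambda$ by (\ref{hyp}). We
use (\ref{W}) with $\varphi=\rho^{-\beta}(\chi(\frac x\rho))_{xx}$. Since $\kappa_1=\beta$, the powers of
$\rho$ cancel, and we obtain
\[
w(t)\le w(t_0)+C\int_{t_0}^t\!\int_{U_\rho}\big((Df)^2+f^2\big)\frac{dx}x .
\]
At each time, $xu\le Cw$ at some point of $U_\rho$, and therefore
$\sup_{U_\rho}f^2\le Cw^{n+1}+C\int_{U_\rho}(Df)^2\frac{dx}x$. Thus
$w(t)\le C\Lambda+C\int_{t_0}^tw^{n+1}$ for $t<\tm$. By continuity, $w\le C\Lambda$ as long as
$t-t_0\le c\Lambda^{-n}$. For these times and $\rho\le r\le4\rho$, it follows that
$A(r,t)\le C_2\Lambda/\rho$ with some $C_2\ge1$.

We now apply Lemma \ref{prop} to $u$, with $r_0=\rho$, $M=C_2\Lambda/\rho$, and $4C_2\Lambda$ in place
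of $\Lambda$. Since then $h=M$ on $(0,4\rho]$, we obtain (\ref{concl}).

\step2 We iterate. Let $\rho_j:=L(256C_1)^{-j}$ for $j\ge1$. The intervals $U_{\rho_j}$ are pairwise
disjoint. By (\ref{diss}), rescaled and applied with $t=\tm<T$, there is $C_*>0$, depending on the
solution, such that
\[
\sum_{j=N+1}^{3N}\int_0^{\tm}\!\!\int_{U_{\rho_j}}(Df)^2\frac{dx}x\le C_*N^{1+\frac1n}
\qquad\mbox{for all }N\in\mathbb N .
\]
Let $\Lambda:=C_*N^{1/n}$. Then there are $N$ indices $j_1<\dots<j_N$ in $\{N+1,\dots,3N\}$ such that the
first condition in (\ref{hyp}) holds for each $\rho=\rho_{j_i}$.

We fix $t_0\in[0,\tm)$ with $t_0>\tm-c_1C_*^{-n}$. As $u(\cdot,t_0)$ is bounded, we can then take $N$ so
large that $A(\cdot,t_0)\le\Lambda/\rho_N$. Set $t_i:=t_0+ic_1\Lambda^{-n}$. Step 1 applies to
$(\rho_{j_1},t_0)$. If it applies to $(\rho_{j_i},t_{i-1})$, and if $i<N$ and $t_i<\tm$, then it also
applies to $(\rho_{j_{i+1}},t_i)$. Indeed, $32\rho_{j_{i+1}}\le4\rho_{j_i}$ and
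$C_1/\rho_{j_i}\le1/\rho_{j_{i+1}}$, so that (\ref{concl}) implies the second condition in (\ref{hyp}).
The total time covered does not depend on $N$:
\[
t_N=t_0+Nc_1\Lambda^{-n}=t_0+c_1C_*^{-n}>\tm .
\]
Hence $A(r,t)\le C_1\Lambda/\rho_{3N}$ for all $r\le4\rho_{3N}$ and $t\in[t_0,\tm)$. For larger $r$, the
mass bounds $A(r,t)$. Dyadic summation now shows that $[u(\cdot,t)]$ is bounded on $[t_0,\tm)$, which is
the desired contradiction.
\qed

\end{document}
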